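\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\id}{\mathbf{1}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\diag}{{\rm diag}}

\title{\boldmath Slepton Flavor from Lepton Mixing: Exact Relations for $A_5$ and CP in the Non-Universal MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the supersymmetric lepton model based on $A_5$ and CP, with residual symmetries $Z_5$ and $Z_2\times$CP, whose slepton mass insertions have so far been obtained by scanning particular realizations.
We show that the K\"ahler metric generated by the neutrino flavons is in one-to-one correspondence with the lepton mixing matrix, and we invert this correspondence in closed form.
The three left-handed insertions are then fixed, up to a common factor, by the mixing angles and the Dirac phase, for every neutrino mass mechanism and every value of the flavon vevs.
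A sharp lower bound on $\mu$--$e$ slepton mixing follows.
It gives $|\delta_{12}|\gtrsim0.026$ for the solar angle now favored by JUNO, and $0.005$ at the edge of the $3\sigma$ range.
We also obtain a sum rule for the Dirac phase, a bound valid for any residual $Z_2$, and a non-perturbative bound on the effect of charged-lepton flavons and of tau Yukawa running.}

\begin{document}
\maketitle
\setlength{\parindent}{0in}

\section{Introduction}
\label{sec:intro}

The solar mixing angle has become a precision observable.
\texttt{JUNO} finds $\sin^2\theta_{12}=0.3036\pm0.0064$ \cite{JUNO}, and the global fit gives $0.3039^{+0.0054}_{-0.0055}$ \cite{NuFIT}.
Many mixing patterns derived from discrete flavor symmetries are now disfavored \cite{PT,DLLP,DGKP}.
Among them is the Golden Ratio (GR) prediction $\sin^2\theta_{12}\simeq0.283$, which lies almost four standard deviations below the global result.\\
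In supersymmetry, such predictions are properties of the superpotential.
The flavons also enter the K\"ahler potential, through operators $\phi^\dagger\phi$ that no ordinary symmetry forbids.
These operators shift the mixing angles, as computed to first order in \cite{AKM,CFRS,CFORS}.
They also make the soft masses non-universal and induce lepton flavor violation (LFV) \cite{FHLM,Das,LMPV}.
The two effects were considered together in \cite{CFORS}, where an estimate of $\mu\to e\gamma$ was used to show that sizable corrections are allowed for heavy enough sleptons.\\
The group $A_5$ with generalized CP \cite{FHZ} yields four mixing patterns, called Cases I--IV in \cite{DHM} (see also \cite{LD,BPT}).
The neutrino spectrum of Case II was studied in \cite{DLM}.
L\'opez-Ib\'a\~nez, Melis, Meloni and Vives \cite{LMMV} embedded this case in the MSSM and found correlations between neutrino masses and LFV rates.
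Their results come from numerical scans of fifteen realizations, each with one or two flavon vevs set to zero.
The lower ends of their ranges for the mass insertions, on which their exclusion limits rest, are set by a cut on a mass parameter of the model.\\
Here we replace those ranges with equalities.
Our main result, Eqs.\eqref{eqn:kappa}--\eqref{eqn:sigma} and \eqref{eqn:deltas}, expresses the K\"ahler metric and all left-handed (LH) slepton insertions through the PMNS matrix.
It holds to all orders in the metric and assumes no particular seesaw mechanism, flavon content or vanishing vev.
It implies the sharp bound in Eq.\eqref{eqn:bound}: if the K\"ahler terms of the neutrino flavons account for the measured solar angle, $\mu$--$e$ slepton mixing cannot be tuned away.
To our knowledge, neither the inversion nor the bound has been given before.\\
Sections \ref{sec:susy} and \ref{sec:A5} fix the framework and list our assumptions.
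Section \ref{sec:kahler} contains the derivations.
In Section \ref{sec:results} we confront the results with data, and we conclude in Section \ref{sec:conclusions}.

\section{Flavor symmetries and supersymmetry breaking}
\label{sec:susy}

Let $\ell=(\ell_e,\ell_\mu,\ell_\tau)^T$ be the lepton doublets.
With the flavons and Higgs fields replaced by their vevs, the relevant terms are
\begin{equation}
{\cal K}\supset\ell^\dagger K\ell,\qquad
{\cal W}\supset e^{cT}m_e\,\ell+\tfrac12\,\ell^Tm_\nu\,\ell,\qquad
-{\cal L}_{\rm soft}\supset\tilde\ell^\dagger\,\widetilde m^2\,\tilde\ell,
\end{equation}
where $K$ is Hermitian and positive.
If supersymmetry breaking is mediated above the flavor scale, each K\"ahler operator reappears in $\widetilde m^2/m_0^2$, multiplied by the number of ways of inserting the spurion \cite{Das,LMPV}.
For the operators $\phi^\dagger\phi$ retained in \cite{LMMV} this number is two, so that $\widetilde m^2=m_0^2(2K-\id)$.
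We allow the slightly more general form
\begin{equation}\label{eqn:soft}
\widetilde m^2=m_0^2\,(fK-g\,\id),\qquad g\neq0 .
\end{equation}
Following \cite{King}, we write $K=C^\dagger C$, with $C$ upper triangular and positive on the diagonal.
The canonical fields are $C\ell$.
If $m_e$ and the right-handed metric are diagonal, these fields are also the charged-lepton mass eigenstates, up to rotations by angles of order
$(m_e/m_\mu)^2|C_{e\mu}/C_{\mu\mu}|$, $(m_\mu/m_\tau)^2|C_{\mu\tau}/C_{\tau\tau}|$ or smaller.
We neglect these rotations.
Throughout, ``exact'' means to all orders in $K-\id$ in this hierarchical limit.\\
The physical neutrino and slepton mass matrices are
\begin{equation}\label{eqn:phys}
M_\nu=C^{-T}m_\nu C^{-1},\qquad
\widetilde m_c^2=m_0^2\,(f\,\id-g\,G),\qquad G\equiv C^{-\dagger}C^{-1}.
\end{equation}
As in \cite{LMMV}, the mass insertions are defined at the flavor scale by $\delta_{ij}=(\widetilde m^2_c)_{ij}/m_0^2=-g\,G_{ij}$, with $i\neq j$ and $1,2,3=e,\mu,\tau$.
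We also set
\begin{equation}
\kappa\equiv K_{e\mu}/K_{ee},\qquad \xi\equiv g/K_{ee}.
\end{equation}
In the model of \cite{LMMV}, $\xi=1$ up to terms quadratic in the flavon vevs.
Since $C$ is triangular, for any $K$ and any vector $x$ we have
\begin{equation}\label{eqn:triang}
(C^{-\dagger}x)_e=\frac{x_e}{\sqrt{K_{ee}}},\qquad
G_{ee}=\frac1{K_{ee}},\qquad
\delta_{12}=\frac{g\,\kappa}{C_{ee}C_{\mu\mu}},\qquad
C_{ee}C_{\mu\mu}\le\sqrt{K_{ee}K_{\mu\mu}}\,.
\end{equation}

\section{\boldmath Residual symmetries of $A_5$ and CP}
\label{sec:A5}

\subsection{Lepton masses and mixing}

In Case II the charged-lepton flavons $\phi^e$ preserve a $Z_5$ that distinguishes the three generations, so $m_e$ is diagonal.
The neutrino flavons $\phi^\nu$ preserve $Z_2\times$CP, generated by
\begin{equation}\label{eqn:ZP}
Z=2vv^T-\id,\qquad
P=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
v=v_e\begin{pmatrix}1\\-t\\-t\end{pmatrix},\qquad v_e^2=\frac1{1+2t^2},
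\end{equation}
with $t=\varphi/\sqrt2$ and $\varphi=(1+\sqrt5)/2$, so that $v_e^2\simeq0.2764$.
The CP transformation is the $\mu$--$\tau$ reflection \cite{HS,GL}.
The light neutrino mass matrix obeys
\begin{equation}\label{eqn:H1}
Z^Tm_\nu Z=m_\nu,\qquad P\,m_\nu P=m_\nu^*.
\end{equation}
This holds for the Weinberg operator and for all the seesaw realizations of \cite{DLM,LMMV}, since the metric of the heavy fields cancels in the seesaw formula.\\
We keep $t>0$ arbitrary.
Our formulas then also cover Case III, which has $t=1$ in the charged-lepton mass basis.
It is convenient to define
\begin{equation}
\rho\equiv\frac{1}{2tv_e^2},
\end{equation}
which equals $\sqrt{5/2}$ in Case II and $3/2$ in Case III.\\
For $K=\id$, the vector $v$ is the second column of $U_{\rm PMNS}$, and both $\theta_{23}$ and $\delta$ are maximal.
We keep the association of $v$ with $\nu_2$, which is part of the definition of these patterns.
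Departures from the uncorrected predictions will be measured by
\begin{equation}\label{eqn:DeltaXi}
\Delta\equiv|U_{e2}|^2-v_e^2,\qquad
\Xi\equiv a\,\sin2\theta_{23}\cos\delta+b\,\cos2\theta_{23},
\end{equation}
where
\begin{equation}
a\equiv c_{12}^2-s_{12}^2s_{13}^2,\qquad b\equiv s_{13}\sin2\theta_{12},\qquad
N\equiv\sqrt{a^2+b^2}=1-|U_{e2}|^2 .
\end{equation}
Our conventions for the mixing matrix are given in Appendix \ref{app:pmns}.

\subsection{Structure of the corrections}

K\"ahler operators built from $\phi^\nu$ alone respect $Z_2\times$CP, whatever their dimension.
Those built from $\phi^e$ alone are diagonal.
The symmetry that separates the two sets of flavons forbids $\phi^{e\dagger}\phi^\nu$.
Omitting mixed terms of higher order, we therefore have
\begin{equation}\label{eqn:H2}
K=K_\nu+D,\qquad ZK_\nu Z=K_\nu,\qquad PK_\nu P=K_\nu^*,\qquad D=\diag(d_e,d_\mu,d_\tau).
\end{equation}
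Our assumptions are a diagonal $m_e$ together with Eqs.\eqref{eqn:soft}, \eqref{eqn:H1} and \eqref{eqn:H2}.
The scans of \cite{LMMV} are special cases.
As in those scans, the superpotential is taken at leading order.
We first set $D=0$, and restore it in Section \ref{subsec:D}.

\section{K\"ahler metric and slepton masses}
\label{sec:kahler}

\subsection{Reconstruction of the metric}
\label{subsec:inv}

For $D=0$, CP invariance gives $K_{e\tau}=K_{e\mu}^*$ and $K_{\mu\mu}=K_{\tau\tau}$.
The triangular factor then has the form
\begin{equation}\label{eqn:C}
C=\sqrt{K_{ee}}\begin{pmatrix}1&\kappa&\kappa^*\\0&r&r\sigma\\0&0&r\gamma\end{pmatrix},
\qquad r>0,\qquad \gamma=\sqrt{1-|\sigma|^2}>0 .
\end{equation}
Let the three mixing angles lie in $(0,\pi/2)$.
We will prove that $\sin\delta\neq0$, that the Majorana phases are $0$ or $\pi$, and that
\begin{align}
\kappa&=-\rho\left(\Delta+\frac{i\,\Xi}{\sin2\theta_{23}\sin\delta}\right),\label{eqn:kappa}\\
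\gamma&=\sin2\theta_{23}\,|\sin\delta|,\qquad\quad r\gamma=2\rho\,|U_{e2}U_{\tau2}|,\label{eqn:gamma}\\
\sigma&=-\frac{U_{\tau2}}{U_{\tau2}^*}\left(s_{23}^2+c_{23}^2\,e^{-2i\delta}\right).\label{eqn:sigma}
\end{align}
Conversely, every set of such angles with $\sin\delta\neq0$, with any neutrino masses and CP parities, arises from an invariant pair $(K,m_\nu)$.
The map from $K/K_{ee}$ and the free rotation angle in $m_\nu$ to the oscillation parameters can thus be inverted, and the neutrino masses drop out of the answer.

\subsubsection*{Reduction to a linear problem}

Call an invertible matrix $V$ \emph{adapted} if $PV^*=V$, its second column is proportional to $v$, and its other columns are orthogonal to $v$.
Let $\Omega$ be a unitary adapted matrix.
By Eqs.\eqref{eqn:H1} and \eqref{eqn:H2}, both $\Omega^\dagger K\Omega$ and $\Omega^Tm_\nu\Omega$ are real and symmetric, with vanishing $12$ and $23$ entries.
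The first is positive, so one real matrix $B$ with the same block structure diagonalizes both by congruence.
Thus $V=\Omega B$ is adapted and satisfies
\begin{equation}\label{eqn:V}
V^\dagger KV=\id,\qquad V^Tm_\nu V=\diag(\pm m_1,\pm m_2,\pm m_3).
\end{equation}
Conversely, Eq.\eqref{eqn:V} defines an invariant pair $(K,m_\nu)$ for every adapted $V$.
The matrix $U=CV$ is unitary and diagonalizes $M_\nu$.
It is the PMNS matrix, apart from factors of $i$ in the columns with a negative sign in Eq.\eqref{eqn:V}.\\
Normalize $K_{ee}=1$ and let $x_e,x_\mu,x_\tau$ be the columns of $V^{-1}$, so that $K_{\alpha\beta}=x_\alpha^\dagger x_\beta$.
The condition $PV^*=V$ says that $x_e$ is real and that $x_\mu=x_\tau^*=p+iq$, with $p$ and $q$ real.
With $n=(0,1,0)^T$, the other two conditions on $V$ are $V^{-1}v\propto n$ and $n^TV^{-1}\propto v^T$, that is,
\begin{equation}\label{eqn:adapt}
x_e-2t\,p\ \propto\ n,\qquad n\cdot p=-t\;n\cdot x_e,\qquad n\cdot q=0 .
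\end{equation}
The dot denotes the bilinear product, without conjugation.\\
It remains to impose that $UV^{-1}=C$ is upper triangular.
Its first column gives $Ux_e=(1,0,0)^T$, so the first row of $U$ is the real vector $x_e$.
This proves that the Majorana phases are trivial.
After fixing the signs of the columns, $x_e=u$ and the third row of $U$ is $w$ up to a phase, where
\begin{equation}\label{eqn:frame}
\begin{aligned}
u&=(c_{12}c_{13},\,s_{12}c_{13},\,s_{13}),\qquad & u'&=(s_{12},\,-c_{12},\,0),\\
u''&=(-c_{12}s_{13},\,-s_{12}s_{13},\,c_{13}),\qquad & w&=s_{23}\,u'+c_{23}\,e^{i\delta}u''.
\end{aligned}
\end{equation}
The real vectors $u,u',u''$ are orthonormal.
The only remaining condition is $C_{\tau\mu}=0$, or
\begin{equation}\label{eqn:tri}
w\cdot x_\mu=0 .
\end{equation}
If $\sin\delta=0$, then $w$ is real and Eq.\eqref{eqn:tri} gives $w\cdot x_\tau=0$, so that $C$ is singular.
Hence $\sin\delta\ne0$.

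\subsubsection*{Solution}

The first two conditions in Eq.\eqref{eqn:adapt} determine $p$:
\begin{equation}\label{eqn:p}
p=\frac{u}{2t}-\rho\,U_{e2}\,n .
\end{equation}
Therefore $\re\kappa=u\cdot p=-\rho\Delta$.
The components of $p$ along $u'$ and $u''$ are $p'=\rho\,U_{e2}\,c_{12}$ and $p''=\rho\,U_{e2}\,s_{12}s_{13}$.\\
Eq.\eqref{eqn:tri} reads $s_{23}(p'+iq')+c_{23}e^{i\delta}(p''+iq'')=0$.
Its unique real solution is
\begin{equation}\label{eqn:q}
q'=-\frac{p'\cos\delta+p''\cot\theta_{23}}{\sin\delta},\qquad
q''=\frac{p''\cos\delta+p'\tan\theta_{23}}{\sin\delta}.
\end{equation}
The last condition in Eq.\eqref{eqn:adapt} fixes the remaining component of $q$:
\begin{equation}
\im\kappa=u\cdot q=\frac{c_{12}\,q'+s_{12}s_{13}\,q''}{U_{e2}}
=-\rho\,\frac{a\cos\delta+b\cot2\theta_{23}}{\sin\delta}.
\end{equation}
This proves Eq.\eqref{eqn:kappa}.
From Eqs.\eqref{eqn:p} and \eqref{eqn:q}, the part of $x_\mu$ orthogonal to $u$ is
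\begin{equation}
x_\mu^\perp=\frac{2i\rho\,U_{e2}U_{\tau2}^*}{\sin2\theta_{23}\sin\delta}\left(c_{23}\,e^{i\delta}u'-s_{23}\,u''\right).
\end{equation}
Comparing $K_{\alpha\beta}=x_\alpha^\dagger x_\beta$ with Eq.\eqref{eqn:C} gives $r=\|x_\mu^\perp\|$ and $r^2\sigma=(x_\mu^\perp\cdot x_\mu^\perp)^*$.
Since $|s_{23}^2+c_{23}^2e^{-2i\delta}|^2=1-\sin^22\theta_{23}\sin^2\delta$, Eqs.\eqref{eqn:gamma} and \eqref{eqn:sigma} follow.\\
For the converse, take any angles with $\sin\delta\neq0$, so that $U_{\tau2}\neq0$, and define the $x_\alpha$ by the formulas above.
They satisfy Eqs.\eqref{eqn:adapt} and \eqref{eqn:tri}.
The matrix $U\,(x_e,x_\mu,x_\tau)$ is then upper triangular, with diagonal entries of moduli $1$, $r$ and $r\gamma$.
These are non-zero, and they become positive after rephasing the $\mu$ and $\tau$ rows of $U$.
Hence $V$ exists and is adapted, and Eq.\eqref{eqn:V} supplies $K$ and $m_\nu$.
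This completes the proof.\\
The first relation in Eq.\eqref{eqn:gamma} and the trivial Majorana phases are the known predictions of generalized $\mu$--$\tau$ reflection \cite{FS,CDGV}.
Here its free parameter is identified with $|\sigma|$, an entry of the metric.

\subsection{Mass insertions}
\label{subsec:MI}

Inverting Eq.\eqref{eqn:C} gives
\begin{equation}
C^{-1}=\frac1{\sqrt{K_{ee}}}\begin{pmatrix}1&\;-\kappa/r\;&(\kappa\sigma-\kappa^*)/(r\gamma)\\0&1/r&-\sigma/(r\gamma)\\0&0&1/(r\gamma)\end{pmatrix},
\end{equation}
and Eq.\eqref{eqn:phys} then yields
\begin{equation}\label{eqn:deltas}
\delta_{12}=\xi\,\frac{\kappa}{r},\qquad
\delta_{13}=\xi\,\frac{\kappa^*-\kappa\sigma}{r\gamma},\qquad
\delta_{23}=\xi\,\frac{\sigma(1+|\kappa|^2)-\kappa^{*2}}{r^2\gamma}.
\end{equation}
By Eqs.\eqref{eqn:kappa}--\eqref{eqn:sigma}, every quantity on the right except $\xi$ is a function of the oscillation parameters.
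In particular,
\begin{equation}\label{eqn:d12}
\left|\frac{\delta_{12}}{\xi}\right|^2=\frac{\gamma^2\Delta^2+\Xi^2}{4\,|U_{e2}U_{\tau2}|^2}.
\end{equation}
To minimize this expression, set $X=\sin2\theta_{23}\cos\delta$ and $Y=\cos2\theta_{23}$.
Then $\gamma^2=1-X^2-Y^2$, $\Xi=aX+bY$ and $|U_{\mu2}|^2-|U_{\tau2}|^2=aY-bX$.
Using $a^2+b^2=N^2$ and $|U_{\mu2}|^2+|U_{\tau2}|^2=N$, we find $N^2\gamma^2=4|U_{\mu2}U_{\tau2}|^2-\Xi^2$.
Eq.\eqref{eqn:d12} becomes
\begin{equation}
\left|\frac{\delta_{12}}{\xi}\right|^2=\frac{|U_{\mu2}|^2}{|U_{e2}|^2}\,\frac{\Delta^2}{N^2}
+\frac{\Xi^2}{4\,|U_{e2}U_{\tau2}|^2}\left(1-\frac{\Delta^2}{N^2}\right).
\end{equation}
The data amply satisfy $|\Delta|<N$, so the second term is non-negative and
\begin{equation}\label{eqn:bound}
|\delta_{12}|\ \ge\ |\xi|\;\frac{|U_{\mu2}|}{|U_{e2}|}\;\frac{\big|\,|U_{e2}|^2-v_e^2\,\big|}{1-|U_{e2}|^2}\,,
\end{equation}
with equality if and only if $\Xi=0$.
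The bound is sharp, because points with $\Xi=0$ exist by the converse proved above.
No cancellation can weaken it: the solar deviation fixes $\re\kappa$, while $\Xi$ enters only $\im\kappa$.

\subsection{Other residual symmetries}
\label{subsec:other}

A related bound needs neither CP nor $A_5$.
Let $m_\nu$ and $K$ be invariant under $Z=2vv^\dagger-\id$, for an arbitrary complex unit vector $v$.
Then $Kv=kv$ and $m_\nu v=\mu\,v^*$ for some $k>0$ and some $\mu$.
The unit vector
\begin{equation}
y=Cv/\sqrt k=\sqrt k\,C^{-\dagger}v
\end{equation}
satisfies $M_\nu\,y=(\mu/k)\,y^*$ and $Gy=y/k$.
It is therefore both a column of the PMNS matrix, say the $j$-th, and an eigenvector of the slepton mass matrix.\\
Eq.\eqref{eqn:triang} gives $|U_{ej}|^2=|v_e|^2k/K_{ee}$.
The first row of $Gy=y/k$ then reads
\begin{equation}\label{eqn:Z2rule}
\delta_{12}\,U_{\mu j}+\delta_{13}\,U_{\tau j}=\xi\,U_{ej}\left(1-\frac{|v_e|^2}{|U_{ej}|^2}\right),
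\end{equation}
with the row phases of $U$ fixed by the basis $C\ell$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:Z2bound}
|\delta_{12}|^2+|\delta_{13}|^2\ \ge\ \xi^2\,\frac{\left(|U_{ej}|^2-|v_e|^2\right)^2}{|U_{ej}|^2\left(1-|U_{ej}|^2\right)}\,.
\end{equation}
This applies to all four patterns of $A_5$ and CP, and to any other model with a fixed column.\\
It is saturated by $K=\id+c\,vv^\dagger$.
In that case $G$ has the same eigenvalues as $K^{-1}$, so $G=\id-\frac{c}{1+c}\,yy^\dagger$ and $(\delta_{12},\delta_{13})\propto(y_\mu^*,y_\tau^*)$.
Moreover,
\begin{equation}\label{eqn:rank1}
|y_e|^2=\frac{(1+c)\,|v_e|^2}{1+c\,|v_e|^2},\qquad
|y_\tau|^2=\frac{|v_\tau|^2}{1+c\,(1-|v_\tau|^2)},
\end{equation}
where the second relation uses $C_{\tau\tau}^{-2}=(K^{-1})_{\tau\tau}$.
As $c$ runs over $(-1,\infty)$, $|y_e|^2$ takes every value in $(0,1)$.

\subsection{Charged-lepton flavons and running}
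\label{subsec:D}

We now return to Eq.\eqref{eqn:ZP} and restore $D$, which can move $\theta_{12}$ without generating LFV.
The same term describes the one-loop running due to the tau Yukawa coupling.
Up to an overall factor, this running maps $M_\nu$ to $IM_\nu I$ with $I=\diag(1,1,I_\tau)$ \cite{EL}, which is equivalent to $C\to I^{-1}C$.
Since $C$ is triangular, the only change in $K$ is
\begin{equation}\label{eqn:RG}
K_{\tau\tau}\ \to\ K_{\tau\tau}+(I_\tau^{-2}-1)\,C_{\tau\tau}^2,\qquad
I_\tau^{-2}-1\simeq\frac{y_\tau^2}{8\pi^2}\ln\frac{\Lambda}{m_S},
\end{equation}
where $\Lambda$ is the scale of the neutrino mass operator and $m_S$ that of the superpartners.
We include this shift in $D$.
It leaves $\kappa$, $C_{ee}$ and $C_{\mu\mu}$ unchanged.\\
Let $k_{\min}$ be the smallest eigenvalue of $K$, and let $\eta=(\max d_\alpha-\min d_\alpha)/k_{\min}<2$.
In terms of the physical masses and mixing, define
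\begin{equation}
h_i=\frac{m_i}{|m_i-m_2|-\eta\,m_2/(2-\eta)}\quad(i=1,3),\qquad h=\max(1,h_1,h_3),
\end{equation}
where the denominators are assumed positive, and
\begin{equation}
{\cal E}=\frac\eta2\sqrt{|U_{e1}|^2h_1^2+|U_{e3}|^2h_3^2}+\frac{\eta^2h^2}{4},\qquad
{\cal R}=v_e^2(1-v_e^2)\,\eta+2|U_{e2}|\,{\cal E}+{\cal E}^2 .
\end{equation}
We will prove, with no expansion in $K_\nu-\id$ or in $D$, that
\begin{equation}\label{eqn:robust}
\left|\frac{\re\kappa}{\rho}+\Delta\right|\le{\cal R},\qquad\quad
|\delta_{12}|\ \ge\ \frac{|g|\,\rho}{\sqrt{K_{ee}K_{\mu\mu}}}\,\big(|\Delta|-{\cal R}\big).
\end{equation}
The method is a residual estimate of the kind used in relative perturbation theory \cite{EI}.\\
Move a multiple of $\id$ from $D$ to $K_\nu$ so that $v^TDv=0$.
Then $K_\nu v=kv$ with $k=v^TKv\ge k_{\min}$.
The $d_\alpha$ now have zero mean with weights $v_\alpha^2$, and they lie in an interval of length $\eta\,k_{\min}$.
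Therefore
\begin{equation}\label{eqn:dbounds}
\|Dv\|\le\tfrac12\,\eta\,k_{\min},\qquad |d_e|\le(1-v_e^2)\,\eta\,k_{\min}.
\end{equation}
Introduce the vectors
\begin{equation}
y=Cv/\sqrt k,\qquad z=\sqrt k\,C^{-\dagger}v,\qquad s=y-z=C^{-\dagger}Dv/\sqrt k .
\end{equation}
They satisfy $\|y\|=1$, $y^\dagger s=0$ and $\|s\|\le\eta/2$, so $\|z\|^2=1+\|s\|^2$.
The first row of $K_\nu v=kv$ gives $k=K_{ee}-d_e-2t\,\re K_{e\mu}$.
Together with Eq.\eqref{eqn:triang}, this shows that $z_e>0$ and
\begin{equation}\label{eqn:ze}
z_e^2=v_e^2-\frac{\re\kappa}{\rho}-\frac{v_e^2\,d_e}{K_{ee}} .
\end{equation}
Next, $m_\nu v=\mu v$ implies $M_\nu\,y=(\mu/k)\,z^*$.
Let $y_i,z_i,s_i$ be the components in the neutrino mass basis, and set $m_*=|\mu|/k$.
Then $m_i|y_i|=m_*|z_i|$, and the triangle inequality gives
\begin{equation}\label{eqn:res}
|y_i|\,|m_i-m_*|\le m_*|s_i|,\qquad |z_i|\,|m_i-m_*|\le m_i|s_i| .
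\end{equation}
Squaring and summing the first inequality shows that some mass obeys $|m_i-m_*|\le\eta\,m_*/2$.
This is the state associated with $v$, which we identify with $\nu_2$ as before.
Hence $|m_2-m_*|\le\eta\,m_2/(2-\eta)$, and the second inequality gives $|z_i|\le h_i|s_i|$ for $i=1,3$.
It follows that
\begin{equation}
1-\tfrac14\,\eta^2h^2\ \le\ |z_2|^2\ \le\ 1+\tfrac14\,\eta^2,
\end{equation}
and so $\big||z_2|-1\big|\le\eta^2h^2/4$.
Inserting these estimates in $z_e=\sum_iU_{ei}z_i$ and using the Cauchy--Schwarz inequality, we obtain $\big|z_e-|U_{e2}|\big|\le{\cal E}$.
Therefore $\big|z_e^2-|U_{e2}|^2\big|\le2|U_{e2}|{\cal E}+{\cal E}^2$.
Eqs.\eqref{eqn:dbounds} and \eqref{eqn:ze}, with $K_{ee}\ge k_{\min}$, now give the first inequality in Eq.\eqref{eqn:robust}.
The second follows from Eq.\eqref{eqn:triang}.

\section{Consequences for flavor observables}
\label{sec:results}

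All numbers in this section come from substituting the data of Appendix \ref{app:data} in the formulas above.
Unless stated otherwise, they refer to Case II with $D=0$.

\subsection{Neutrinos}

The best fit has $|U_{e2}|^2=0.2971$, so $\Delta=0.0207$, with an uncertainty of about $0.0054$.
Eq.\eqref{eqn:kappa} then requires
\begin{equation}
\re\kappa=-0.033\pm0.009 .
\end{equation}
The authors of \cite{LMMV} found that canonical normalization has little effect on testable predictions.
At the present precision this no longer holds, since $\re\kappa=-0.02$ already raises $\sin^2\theta_{12}$ by $0.013$.
The Majorana phases, on the other hand, remain trivial to all orders, and $m_{\beta\beta}=\big|\sum_i\pm m_i|U_{ei}|^2\big|$.\\
An operator already present in \cite{LMMV} can supply the required correction.
The vev of the triplet flavon is proportional to $v$, so $|[\ell\,\phi^\nu_{\bf3}]_{\bf1}|^2/M_\chi^2$ gives $K=\id+c\,vv^T$.
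If this term dominates, Eq.\eqref{eqn:rank1} reproduces the solar angle for $c\simeq0.11$.
Here $\kappa$ is real, so $\Xi=0$ and Eq.\eqref{eqn:bound} is saturated.
The same term gives $\sin^2\theta_{23}\simeq0.482$, $\cos\delta\simeq-0.007$ and $|\delta_{12}|\simeq0.032$.

\subsection{Charged leptons}

With $|U_{\mu2}|\ge0.484$, Eq.\eqref{eqn:bound} gives
\begin{equation}\label{eqn:num}
|\delta_{12}|\ge0.026\,|\xi|\quad(\text{best-fit }\theta_{12},\theta_{13}),\qquad
|\delta_{12}|\ge0.0053\,|\xi|\quad(\text{whole }3\sigma\text{ range}).
\end{equation}
For the realizations not excluded there by cosmology, the minima used in \cite{LMMV} lie between $1\times10^{-3}$ and $8.1\times10^{-3}$.
The first value in Eq.\eqref{eqn:num} exceeds them by a factor between $3$ and $26$.
For a given superpartner spectrum, it raises the minimal $\mu\to e\gamma$ rate by a factor between $10$ and about $700$.
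Both values apply to all realizations at once and involve no cut on model parameters.
Table \ref{tab:bounds} lists the bounds for the four patterns, none of which allows $\delta_{12}=\delta_{13}=0$ within the $3\sigma$ ranges.\\
To estimate the effect of $D$, we take $\eta=6\times10^{-3}$.
This is the sum of $\lambda_c^4\simeq2.6\times10^{-3}$, for charged-lepton flavons of the size suggested in \cite{LMMV}, and about $3\times10^{-3}$ from Eq.\eqref{eqn:RG} at $\tan\beta=10$.
For normal ordering and the best-fit angles, Eq.\eqref{eqn:robust} still gives $|\kappa|\ge0.026$ at $m_1=5$ meV and $|\kappa|\ge0.017$ at $m_1=10$ meV, see Table \ref{tab:D}.
It loses its force near $m_1=15$ meV, or near $5$ meV at the lower $3\sigma$ edge of $\theta_{12}$.
For inverted ordering it is useful only if $\eta\lesssim6\times10^{-4}$.\\
To indicate the masses probed, we use the single-insertion amplitude for a degenerate spectrum of mass $m_S$ \cite{Paradisi,AHH}.
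Keeping the $\tan\beta$-enhanced LH term,
\begin{equation}\label{eqn:BR}
\begin{aligned}
{\rm BR}(\mu\to e\gamma)&\simeq\frac{48\pi^3\alpha}{G_F^2}
\left[\frac{\tan\beta}{4\pi m_S^2}\left(\frac{\alpha_2}{15}+\frac{\alpha_Y}{12}\right)\right]^2
\left|\frac{m_0^2\,\delta_{12}}{m_S^2}\right|^2\\
&\simeq5\times10^{-7}\left(\frac{\tan\beta}{10}\right)^2\left(\frac{\rm TeV}{m_S}\right)^4\left|\frac{m_0^2\,\delta_{12}}{m_S^2}\right|^2 .
\end{aligned}
\end{equation}
For $m_0\simeq m_S$, $\xi\simeq1$ and $\tan\beta=10$, the \texttt{MEG II} limit of $1.5\times10^{-13}$ \cite{MEG} and Eq.\eqref{eqn:num} give $m_S\gtrsim7$ TeV and $m_S\gtrsim3$ TeV, respectively.
Unlike the bounds on $\delta_{12}$, these two figures are estimates that depend on the spectrum.

\subsection{Correlations between the two sectors}

Eq.\eqref{eqn:d12} can also be read as a constraint on the Dirac phase:
\begin{equation}\label{eqn:sumrule}
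\left|\cos\delta+\frac ba\,\cot2\theta_{23}\right|\ \le\ \frac{2\,|U_{e2}U_{\tau2}|}{a\,\sin2\theta_{23}}\left|\frac{\delta_{12}}{\xi}\right|\ \le\ 1.2\left|\frac{\delta_{12}}{\xi}\right| .
\end{equation}
The last step holds over the $3\sigma$ ranges, and $b/a\simeq0.20$.
Small $\mu$--$e$ mixing thus enforces the sum rule $\cos\delta\simeq-0.20\cot2\theta_{23}$.
The atmospheric angle may depart from $45^\circ$, but CP violation must stay close to maximal.
The present best fit for normal ordering, $\delta=207^\circ$, would require $|\delta_{12}|\simeq|\xi|$.
Confirmation of that value would exclude the model with small K\"ahler corrections, whatever the superpartner masses.\\
The tau decays are constrained as well.
Eq.\eqref{eqn:deltas} implies
\begin{equation}
\frac{1-|\sigma|}{1+|\sigma|}\ \le\ \left|\frac{\delta_{13}}{\delta_{12}}\right|^2\le\ \frac{1+|\sigma|}{1-|\sigma|},\qquad
|\sigma|^2=\cos^22\theta_{23}+\sin^22\theta_{23}\cos^2\delta .
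\end{equation}
This explains the near equality of $|\delta_{12}|$ and $|\delta_{13}|$ throughout the scans of \cite{LMMV}.
To lowest order in the insertions, ${\rm BR}(\tau\to e\gamma)\simeq0.18\,{\rm BR}(\mu\to e\gamma)$.\\
For $\tau\to\mu\gamma$, the relation $X=(\Xi-bY)/a$ gives $|\sigma|\le(|\Xi|+N|Y|)/a$.
By Eq.\eqref{eqn:kappa}, both $|\Xi|$ and $|\Delta|$ are at most $|\kappa|/\rho$.
Hence
\begin{equation}
\left|\frac\sigma\kappa\right|\ \le\ \frac1{\rho\,a}\left(1+\frac{N\,|\cos2\theta_{23}|}{|\Delta|}\right),
\end{equation}
which stays below about $26$ over the $3\sigma$ ranges.
To lowest order, ${\rm BR}(\tau\to\mu\gamma)\simeq0.17\,|\sigma/\kappa|^2\,{\rm BR}(\mu\to e\gamma)\lesssim2\times10^{-11}$.
Both tau decays are therefore far below the \texttt{Belle II} sensitivities quoted in \cite{LMMV}.

\section{Conclusions}
\label{sec:conclusions}

We have shown that, in the non-universal MSSM with $A_5$ and CP, lepton mixing determines the flavor structure of the LH sleptons.
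In Section \ref{subsec:inv} we reconstructed the K\"ahler metric of the neutrino flavons from the PMNS matrix, in closed form and independently of the neutrino mass mechanism.
In Section \ref{subsec:MI} this gave exact mass insertions and the optimal lower bound on $|\delta_{12}|$.
Section \ref{subsec:other} provided a sharp bound for any residual $Z_2$.
Section \ref{subsec:D} bounded the change in the solar relation caused by charged-lepton flavons and by tau Yukawa running.\\
These results have a definite scope.
The superpotential is taken at leading order, and a holomorphic $Z_2$-breaking term at the level of a few percent could shift $\theta_{12}$ without LFV.
Diagonal K\"ahler terms could do the same if $m_1$ and $m_2$ are nearly degenerate.
The relations involving $\theta_{23}$ and $\delta$ are proved for $D=0$ only.
Finally, contributions to the soft masses not of the form of Eq.\eqref{eqn:soft}, such as quartic flavon terms or neutrino Yukawa running, would modify the insertions, although not the reconstruction of $K$.\\
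Within this scope, the departure of the solar angle from its GR value becomes a lower bound on $\mu\to e\gamma$.
Further \texttt{JUNO} data will sharpen that bound, and a measurement of $\delta$ will test Eq.\eqref{eqn:sumrule}.

\appendix

\section{Conventions for the mixing matrix}
\label{app:pmns}

We use the standard parametrization, with $c_{ij}=\cos\theta_{ij}$ and $s_{ij}=\sin\theta_{ij}$.
Its second column is
\begin{equation}
U_{e2}=s_{12}c_{13},\qquad
U_{\mu2}=c_{12}c_{23}-s_{12}s_{13}s_{23}e^{i\delta},\qquad
U_{\tau2}=-c_{12}s_{23}-s_{12}s_{13}c_{23}e^{i\delta}.
\end{equation}
Eq.\eqref{eqn:frame} gives its first and third rows after the third column is multiplied by $e^{i\delta}$.
The Majorana phases are $2\arg(U_{e2}/U_{e1})$ and $2\arg(U_{e3}/U_{e1})$ of the full PMNS matrix, as in \cite{LMMV}.

\section{Experimental input}
\label{app:data}

We use NuFIT 7.0 \cite{NuFIT}, for normal ordering and in the variant labeled ATM-IC23.
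The best-fit values and $3\sigma$ ranges are
\begin{equation}
\begin{aligned}
s_{12}^2&=0.3039\ \ (0.2875\div0.3212),\qquad & s_{13}^2&=0.02240\ \ (0.02069\div0.02400),\\
s_{23}^2&=0.480\ \ (0.441\div0.581), & \delta&=207^\circ\ \ (117^\circ\div406^\circ).
\end{aligned}
\end{equation}
The same fit gives $\Delta m^2_{21}=7.451\times10^{-5}$ eV$^2$ and $\Delta m^2_{31}=2.514\times10^{-3}$ eV$^2$, and at $3\sigma$ it gives $|U_{e2}|\le0.560$, $|U_{\mu2}|\ge0.484$ and $|U_{\tau2}|\le0.685$.
By ``whole $3\sigma$ range'' we mean the least favorable combination of these intervals.
In Eq.\eqref{eqn:BR} we take $\alpha_2=0.034$ and $\alpha_Y=0.010$.

\section{Lower bounds on the mass insertions}
\label{app:bounds}

Table \ref{tab:bounds} evaluates Eqs.\eqref{eqn:Z2bound} and \eqref{eqn:bound} for the patterns of \cite{DHM}.
The second of these bounds requires $\mu$--$\tau$ reflection, so it applies only to Cases II and III.
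Table \ref{tab:D} evaluates Eq.\eqref{eqn:robust}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|cc|cc|}
\hline
 & & & \multicolumn{2}{c|}{$\sqrt{|\delta_{12}|^2+|\delta_{13}|^2}$} & \multicolumn{2}{c|}{$|\delta_{12}|$}\\
{\bf Case} & $j$ & $|v_e|^2$ & best fit & $3\sigma$ & best fit & $3\sigma$\\
\hline\hline
I   & 2 & $1/(2+\varphi)$ & 0.045 & 0.009 & $-$ & $-$\\
II  & 2 & $1/(2+\varphi)$ & 0.045 & 0.009 & 0.026 & 0.0053\\
III & 2 & $1/3$           & 0.079 & 0.040 & 0.045 & 0.023\\
IV  & 1 & $\varphi^2/4$   & 0.055 & 0.016 & $-$ & $-$\\
\hline
\end{tabular}
\caption{\label{tab:bounds}Lower bounds for $D=0$, in units of $|\xi|$. ``Best fit'' refers to $\theta_{12}$ and $\theta_{13}$ only.}
\end{table}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|cc|c|c|}
\hline
$m_1$ [meV] & $\sum m_i$ [meV] & $h_1$ & $h_3$ & ${\cal R}$ & lower bound on $|\kappa|$\\
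\hline\hline
0  & 59 & 0    & 1.21 & 0.0018 & 0.029\\
5  & 65 & 1.01 & 1.25 & 0.0040 & 0.026\\
10 & 74 & 3.15 & 1.35 & 0.0099 & 0.017\\
\hline
\end{tabular}
\caption{\label{tab:D}Case II with $\eta=6\times10^{-3}$, for normal ordering and best-fit $\theta_{12}$ and $\theta_{13}$. The insertion obeys $|\delta_{12}|\ge|g\kappa|/\sqrt{K_{ee}K_{\mu\mu}}$.}
\end{table}

\end{document}
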